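\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper, total={6.5in, 10in}]{geometry}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\SF}{SF}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fs}{\mathfrak{S}}
\newcommand{\aver}[1]{\langle #1 \rangle}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{A short proof of the bulk-interface correspondence\\ for magnetic Dirac equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
This paper gives an elementary proof of the formula of Quinn and Bal for the spectral flow of a Dirac operator with domain walls in its magnetic field, mass and electric potential. The proof follows the angle of a decaying solution of the eigenvalue equation. One differential inequality shows that each bulk turns this angle by a half-integer multiple of $\pi$ and that the wall contributes nothing. All signs of the parameters are treated at once. The formula for the interface conductivity follows without pseudo-differential calculus.
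\end{abstract}

\section{Introduction}\label{sec:intro}
An interface between two insulators in different topological phases carries a net current, whose value is determined by the two insulators alone. For graphene-type materials in external fields, Quinn and Bal \cite{QB} computed this current explicitly as a spectral flow. Our purpose is to give a simpler proof of their result, under the same hypotheses.

Let $\fs(a,b)$ be the set of smooth real functions on $\R$ that equal $a$ near $-\infty$ and $b$ near $+\infty$. The model is the operator
\begin{equation}\label{eq:H}
 H = D_x\sigma_1+(D_y-A_2(x))\sigma_2+m(x)\sigma_3+V(x), \qquad A_2(x)=xB(x),
\end{equation}
on $L^2(\R^2;\C^2)$, where $D=-i\partial$,
\[
 \sigma_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
 \sigma_2=\begin{pmatrix}0&-i\\i&0\end{pmatrix},\qquad
 \sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix},
\]
and the \emph{domain walls} are $B\in\fs(B_-,B_+)$, $m\in\fs(m_-,m_+)$ and $V\in\fs(V_-,V_+)$. The only restriction on the six constants is $B_\pm\neq0$. We fix $R>0$ such that $(B,m,V)=(B_\pm,m_\pm,V_\pm)$ for $\pm x\ge R$.

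Replacing $(B,m,V)$ by these constants everywhere gives the \emph{bulk Hamiltonians} $H_\pm$. A Fourier transform in $y$ decomposes $H$ into the fibers
\[
 \hat H(\zeta)=D_x\sigma_1+w\sigma_2+m\sigma_3+V,\qquad w(x):=\zeta-A_2(x),\qquad \zeta\in\R,
\]
and likewise $H_\pm$ into $\hat H_\pm(\zeta)$. We write $\rho(\cdot)$ for the set of real points of the resolvent set.

The eigenvalues of $\hat H(\zeta)$ are unbounded in both directions, so they cannot be numbered from the bottom. The difficulty is therefore to decide which eigenvalue at $\zeta\to-\infty$ is joined to which at $\zeta\to+\infty$. For the semibounded Iwatsuka Hamiltonian \cite{DGR} this question does not arise. The proof in \cite{QB} finds the limits of the squared eigenvalues by the max-min principle and recovers their signs by perturbation. It then matches the two ends through a two-parameter deformation to an operator with large mass, with separate cases according to the signs of the parameters. The model is also discussed in the review \cite{BalReview}. Recently Bal \cite{BalMag} proved a correspondence for a much larger class of magnetic systems, in which the bulk terms are Hall conductivities. That proof uses the magnetic Weyl calculus, parametrices and deformations to reference symbols.

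Here we number the eigenvalues by an angle, and then work at one fixed energy. We do not need the limits of the eigenvalues, and we do not deform the operator. The angle is that of Pr\"ufer \cite{Prufer}. Its use for counting eigenvalues of Dirac systems is due to Weidmann \cite{Weidmann} and Teschl \cite{Teschl}; Lemma \ref{lemma:branches} is a version of their oscillation theorems, which we prove in full. The winding of decaying solutions has been used to establish bulk-edge correspondences for lattice models \cite{ASV}, for dislocations \cite{Gontier}, and for elliptic systems with bounded coefficients \cite{BalEdge}. The closest of these to our argument is Gontier's \cite{Gontier}, where the parameter also acts by translating a bulk solution. In the present model the parameter runs over a line and $w$ is unbounded, so the angle has to be controlled both as $|x|\to\infty$ and as $|\zeta|\to\infty$. Our observation is that the single inequality of Lemma \ref{lemma:barrier} does both. It provides an indefinite quadratic Lyapunov function, a classical device in the theory of dichotomies \cite{Coppel}.

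We close with the definition of the spectral flow used in \cite{QB} and an outline. In Section \ref{sec:spec} we show that the spectrum of $\hat H(\zeta)$ is made of simple eigenvalues $\mu_j(\zeta)$, $j\in\Z$, which are analytic in $\zeta$. For $\alpha\in\rho(H_+)\cap\rho(H_-)$, we show that only finitely many of these branches take the value $\alpha$, and that none does so for large $|\zeta|$. The \emph{spectral flow} is then $\SF(H;\alpha):=N_\uparrow-N_\downarrow$. Here $N_\uparrow$ counts the branches that lie below $\alpha$ near $\zeta=-\infty$ and above $\alpha$ near $\zeta=+\infty$, and $N_\downarrow$ counts those that do the opposite. Its value is given by Theorem \ref{thm:sf}, which is \cite[Theorem 2.1]{QB}.

In Section \ref{sec:obs} we deduce the formula for the interface conductivity, \cite[Theorem 3.5]{QB}. The further results of \cite{QB} on perturbations of $H$ are not considered. Appendix \ref{sec:app} states the three textbook facts of spectral theory that we quote.

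\section{Spectral analysis}\label{sec:spec}
The main result expresses the spectral flow in terms of the two bulks.

\begin{theorem}[Quinn and Bal]\label{thm:sf}
For every $\alpha\in\rho(H_+)\cap\rho(H_-)$, the spectral flow is well defined and
\[
 \SF(H;\alpha)=I(H_-;\alpha)-I(H_+;\alpha),
\]
where
\[
 I(H_\pm;\alpha)=\sgn(B_\pm)\sgn\big(\alpha-V_\pm-m_\pm\sgn(B_\pm)\big)\Big(N(H_\pm;\alpha)+\frac12\Big)
\]
and $N(H_\pm;\alpha)$ is the number of integers $k\ge1$ with $\sqrt{2k|B_\pm|+m_\pm^2}<|\alpha-V_\pm|$.
\end{theorem}

Constant coefficients are allowed in \eqref{eq:H}, so everything proved below for $H$ also applies to $H_\pm$. We start with the usual computation of the Landau levels.

\begin{lemma}\label{lemma:landau}
The operator $\hat H(\zeta)$ has compact resolvent. If $B$, $m$ and $V$ are constant, its eigenvalues are independent of $\zeta$ and form the increasing sequence $(\lambda_j)_{j\in\Z}$ given by
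\[
 \lambda_0=V+m\sgn B,\qquad \lambda_{\pm k}=V\pm\sqrt{2k|B|+m^2},\quad k\ge1 .
\]
\end{lemma}

\begin{proof}
The operator $T=D_x\sigma_1+w\sigma_2$ satisfies $T^2=D_x^2+w^2+w'\sigma_3$ with $w'$ bounded. Its graph norm thus controls $\norm{\psi'}$ and $\norm{w\psi}$. As $|w|\to\infty$ at infinity, $T$ and its bounded perturbation $\hat H(\zeta)$ have compact resolvent.

For constant coefficients, (A2) shows that $T^2$ has the eigenvalues $2k|B|$, $k\ge0$. Its eigenspaces are invariant under $T$ and $\sigma_3$. For $k=0$ the eigenspace is a line, on which $T=0$ and $\sigma_3=\sgn B$. For $k\ge1$ it is a plane, on which $T$ and $\sigma_3$ are invertible and anticommute. There $T+m\sigma_3$ has trace zero and square $2k|B|+m^2$.
\end{proof}

For constant coefficients, the spectrum of $H$ is therefore $\{\lambda_j\}$. We label the gap containing $\alpha$ by the number $\nu\in\Z+\frac12$ such that
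\begin{equation}\label{eq:nu}
 \lambda_{\nu-1/2}<\alpha<\lambda_{\nu+1/2}.
\end{equation}
Then $\sgn\nu=\sgn(\alpha-\lambda_0)$ and $|\nu|=N+\frac12$. With $\nu_\pm$ the labels for $H_\pm$, this says that
\begin{equation}\label{eq:I}
 I(H_\pm;\alpha)=\sgn(B_\pm)\,\nu_\pm .
\end{equation}

We return to general coefficients and introduce the angle. For $E\in\R$ and $\psi=(u,iv)$, the equation $\hat H(\zeta)\psi=E\psi$ is the real system
\begin{equation}\label{eq:system}
 u'=wu-(E-V+m)v,\qquad v'=(E-V-m)u-wv .
\end{equation}
Write a nonzero real solution as $(u,v)=r(\cos\pi\theta,\sin\pi\theta)$ with $r>0$ and $\theta$ continuous. From $\pi r^2\theta'=uv'-vu'$ we get
\begin{equation}\label{eq:angle}
 \pi\theta'=E-V-m\cos2\pi\theta-w\sin2\pi\theta .
\end{equation}
Conversely, each solution of \eqref{eq:angle} is the angle of a solution of \eqref{eq:system}, unique up to a positive factor.

If $\theta$ and $\tilde\theta$ solve \eqref{eq:angle} at energies $E<\tilde E$, then $\tilde\theta-\theta$ has positive derivative at each of its zeros. It therefore vanishes at most once, passing from negative to positive values. We refer to this fact as \emph{comparison}.

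A \emph{sector} is an interval $S(c):=(c-\frac14,c+\frac14)$ with $c\in\frac12\Z$. The sectors are the components of $\{\cos2\pi\theta\ne0\}$, and the sign of $\cos 2\pi\theta$ alternates from one to the next. A \emph{barrier} is an interval of the $x$-axis on which $|w|\ge|E-V|+1$. On a barrier $w$ has constant sign, and we set
\[
 q:=\sgn(w)\,(u^2-v^2)=\sgn(w)\,r^2\cos2\pi\theta .
\]
The following is the one estimate on which the proof rests.

\begin{lemma}\label{lemma:barrier}
On a barrier, $q'\ge2r^2>0$. Consequently:
\begin{enumerate}
\item[(i)] If $\pm q(x_0)>0$, then $\theta$ stays in one sector on the part of the barrier where $\pm(x-x_0)\ge0$.
\item[(ii)] If the barrier is a half-line $\{\pm x\ge X\}$, then $(u,v)$ is square integrable on it, or else $\pm q>0$ near $\pm\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:system},
\[
 (u^2-v^2)'=2wr^2-4(E-V)uv ,
\]
and $2|uv|\le r^2$ gives the inequality. In (i), $q$ cannot vanish on the set in question. For (ii), take the upper sign; the other is symmetric. If $q$ is not eventually positive, then $q\le0$ on $[X,\infty)$, and hence $2\int_X^\infty r^2\le-q(X)$.
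\end{proof}

Both half-lines $\{\pm x\ge X\}$ are barriers when $X$ is large, and one $X$ serves for all $(\zeta,E)$ in a bounded set. On them $\sgn w=\mp\sgn B_\pm$. Setting $\beta_\pm:=0$ if $B_\pm>0$ and $\beta_\pm:=\frac12$ if $B_\pm<0$, we thus have
\begin{equation}\label{eq:ends}
 q=\mp r^2\cos2\pi(\theta-\beta_\pm)\qquad\text{for }\pm x\ge X .
\end{equation}
This singles out the angles of the decaying solutions as real numbers, and not only modulo $\Z$.

\begin{lemma}\label{lemma:decay}
For each sign, \eqref{eq:angle} has exactly one solution $\theta_\pm(x;\zeta,E)$ that lies in $S(\beta_\pm)$ near $\pm\infty$. The corresponding solution of \eqref{eq:system} spans the solutions that are square integrable near $\pm\infty$. For fixed $x$, the function $\mp\theta_\pm$ is continuous in $(\zeta,E)$ and nondecreasing in $E$.
\end{lemma}

\begin{proof}
We treat $\theta_+$; for $\theta_-$, reverse the direction of $x$. A solution whose angle lies in $S(\beta_+)$ near $+\infty$ has $q<0$ there by \eqref{eq:ends}, so it is square integrable there by Lemma \ref{lemma:barrier}(ii). The Wronskian $u_1v_2-u_2v_1$ of two (complex) solutions of \eqref{eq:system} is constant. If both are square integrable near $+\infty$, it is integrable there, hence zero, and the solutions are proportional. In particular, two candidates for $\theta_+$ differ by an integer, which must be $0$.

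Now let $p_k\to p=(\zeta,E)$ and $x_k\to+\infty$. Let $\theta_k$ be any solution of \eqref{eq:angle} with parameters $p_k$ such that $\theta_k(x_k)\in S(\beta_+)$. We claim that $\theta_+(\cdot\,;p)$ exists and is the pointwise limit of $\theta_k$. Take a barrier $[X,\infty)$ common to all these parameters. By \eqref{eq:ends} and Lemma \ref{lemma:barrier}(i), $\theta_k\in S(\beta_+)$ on $[X,x_k]$, so the sequence $\theta_k(X)$ is bounded. Along any subsequence on which it converges, $\theta_k$ converges pointwise to a solution $\theta$ with parameters $p$, and $|\theta-\beta_+|\le\frac14$ on $[X,\infty)$. For this solution $q\le0$ on $[X,\infty)$, and in fact $q<0$ because $q$ is strictly increasing. Thus $\theta\in S(\beta_+)$ there, and uniqueness gives the claim.

The choice $p_k=p$, $\theta_k(k)=\beta_+$ proves existence and, by comparison, monotonicity in $E$. The choice $\theta_k=\theta_+(\cdot\,;p_k)$, with $x_k$ large enough, proves continuity.
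\end{proof}

We write $q_\pm$ for the function $q$ associated with $\theta_\pm$. The difference $\Delta:=\theta_--\theta_+$ numbers the eigenvalues for all $\zeta$ at once.

\begin{lemma}\label{lemma:branches}
The spectrum of $\hat H(\zeta)$ is an increasing sequence of simple eigenvalues $\mu_j(\zeta)$, $j\in\Z$. They are analytic in $\zeta$ and satisfy
\begin{equation}\label{eq:count}
 \sgn\big(E-\mu_j(\zeta)\big)=\sgn\big(\Delta(x;\zeta,E)-j\big)\qquad\text{for all }x,\zeta,E\in\R .
\end{equation}
\end{lemma}

\begin{proof}
The spectrum consists of isolated eigenvalues by Lemma \ref{lemma:landau}. By Lemma \ref{lemma:decay} and (A1), they are simple, and $E$ is one of them exactly when $\Delta\in\Z$. Since $\theta_-$ and $\theta_++j$ both solve \eqref{eq:angle}, the sign of $\Delta-j$ does not depend on $x$. We take $x=R$.

The quantities $\theta_-(-R)$ and $-\theta_+(R)$ are nondecreasing in $E$. By comparison, $\theta_-(R)$ is then strictly increasing in $E$. Integrating \eqref{eq:angle} gives $\theta_-(R)=\theta_-(-R)+2RE/\pi+O(1)$ as $|E|\to\infty$. Hence $E\mapsto\Delta(R;\zeta,E)$ is an increasing homeomorphism of $\R$. Defining $\mu_j(\zeta)$ as the preimage of $j$ gives \eqref{eq:count}. By \eqref{eq:count} the sets $\{\mu_j<E\}$ and $\{\mu_j>E\}$ are open. So $\mu_j$ is continuous, and hence analytic by (A3).
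\end{proof}

Next we show that, in a bulk, the label $\nu$ of the gap is the rotation of a decaying solution from one end of the line to the other.

\begin{lemma}\label{lemma:bulk}
Let $B$, $m$ and $V$ be constant, and write $\beta=\beta_+=\beta_-$. At an energy $E=\alpha$ satisfying \eqref{eq:nu},
\[
 \theta_-\in S(\beta+\nu)\ \text{ near }+\infty,\qquad \theta_+\in S(\beta-\nu)\ \text{ near }-\infty .
\]
Moreover, $q_->0>q_+$ for all large $|x|$.
\end{lemma}

\begin{proof}
At $E=\lambda_0$ the constant $\beta$ solves \eqref{eq:angle}, so $\theta_-=\theta_+=\beta$ and $\Delta=0$. Thus $\mu_0=\lambda_0$, and therefore $\mu_j=\lambda_j$ for all $j$. At $E=\alpha$, \eqref{eq:nu} and \eqref{eq:count} now give $|\Delta-\nu|<\frac12$ for all $x$.

As $\alpha$ is not an eigenvalue, the solution with angle $\theta_-$ is not square integrable near $+\infty$. Lemma \ref{lemma:barrier}(ii) gives $q_->0$ there. By \eqref{eq:ends} this means that $\theta_-\in S(\beta+\nu')$ for some $\nu'\in\Z+\frac12$. Since $\theta_+\in S(\beta)$ near $+\infty$, we get $|\Delta-\nu'|<\frac12$ there, and so $\nu'=\nu$. The argument for $\theta_+$ near $-\infty$ is the same. The signs of $q_\pm$ at both ends are read off from \eqref{eq:ends}.
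\end{proof}

It remains to join the two bulks. Changing $\zeta$ only translates the bulk solutions, and for large $|\zeta|$ the wall between them is a barrier.

\begin{proof}[Proof of Theorem \ref{thm:sf}]
Set $E=\alpha$, and let $\Theta_\pm$ denote the angle $\theta_\pm$ of the operator $\hat H_\pm(0)$. For $\pm x\ge R$ we have $w=-B_\pm(x-\zeta/B_\pm)$, so the uniqueness in Lemma \ref{lemma:decay} gives
\[
 \theta_\pm(\pm R;\zeta,\alpha)=\Theta_\pm(\pm R-\zeta/B_\pm).
\]
Let $|\zeta|$ be large. The argument of $\Theta_\pm$ is then near $\mp\infty$ if $\pm\zeta B_\pm>0$, and near $\pm\infty$ otherwise. By Lemmas \ref{lemma:decay} and \ref{lemma:bulk},
\begin{align*}
 \theta_-(-R)&\in S(c_-), & q_-(-R)&>0, & c_-&:=\beta_-+\nu_-\mathbf 1_{\{\zeta B_-<0\}},\\
 \theta_+(R)&\in S(c_+), & q_+(R)&<0, & c_+&:=\beta_+-\nu_+\mathbf 1_{\{\zeta B_+>0\}}.
\end{align*}
Since $|\zeta|$ is large, $[-R,R]$ is a barrier. Lemma \ref{lemma:barrier} therefore gives $\theta_-(R)\in S(c_-)$ and $q_-(R)>0$. Hence
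\begin{equation}\label{eq:c}
 |\Delta(R;\zeta,\alpha)-c(\zeta)|<\tfrac12,\qquad
 c(\zeta):=c_--c_+=\beta_--\beta_++\nu_-\mathbf 1_{\{\zeta B_-<0\}}+\nu_+\mathbf 1_{\{\zeta B_+>0\}} .
\end{equation}
Because $q_-(R)$ and $q_+(R)$ have opposite signs, $c(\zeta)\in\Z+\frac12$. So \eqref{eq:count} and \eqref{eq:c} show that, for all large $|\zeta|$ and all $j\in\Z$,
\begin{equation}\label{eq:final}
 \mu_j(\zeta)<\alpha\quad\text{if } j<c(\zeta),\qquad\qquad \mu_j(\zeta)>\alpha\quad\text{if } j>c(\zeta).
\end{equation}

In particular no branch equals $\alpha$ for large $|\zeta|$. By \eqref{eq:c} the continuous function $\Delta(R;\cdot\,,\alpha)$ is bounded, so by \eqref{eq:count} only finitely many branches ever equal $\alpha$. The spectral flow is thus well defined. Finally, $c(\zeta)$ depends only on the sign of $\zeta$. By \eqref{eq:final}, $N_\uparrow$ counts the integers $j$ with $c(1)<j<c(-1)$, and $N_\downarrow$ those with $c(-1)<j<c(1)$. Therefore
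\[
 \SF(H;\alpha)=c(-1)-c(1)=\sgn(B_-)\,\nu_--\sgn(B_+)\,\nu_+ ,
\]
which is the stated formula by \eqref{eq:I}.
\end{proof}

\section{Physical observable}\label{sec:obs}
Fix an interval $[E_1,E_2]\subset\rho(H_+)\cap\rho(H_-)$. Take $P=P(y)\in\fs(0,1)$, and $\varphi\in\fs(0,1)$ with $\varphi'$ supported in $[E_1,E_2]$. The current along the interface is measured by the \emph{interface conductivity}
\[
 \sigma_I:=\Tr\, i[H,P]\varphi'(H),\qquad\text{where } i[H,P]=P'(y)\sigma_2 .
\]
Its reduction to an integral of group velocities is a standard computation, as in \cite{DGR,QB}. We include it to show that Section \ref{sec:spec} also yields the trace-class property.

\begin{theorem}[Quinn and Bal]\label{thm:sigma}
The operator $i[H,P]\varphi'(H)$ is trace-class, and for every $\alpha\in[E_1,E_2]$,
\[
 2\pi\sigma_I=\SF(H;\alpha)=I(H_-;\alpha)-I(H_+;\alpha).
\]
\end{theorem}

\begin{proof}
Choose $a<E_1$ and $b>E_2$ with $[a,b]\subset\rho(H_+)\cap\rho(H_-)$, and $\Psi\in C_c^\infty(a,b)$ equal to $1$ on $[E_1,E_2]$. The labels $\nu_\pm$, and so the function $c$, are the same for all energies in $[a,b]$. Applying \eqref{eq:final} at $a$ and at $b$, we find that for large $|\zeta|$,
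\begin{equation}\label{eq:window}
 \mu_j(\zeta)<a\quad\text{if } j<c(\zeta),\qquad\qquad \mu_j(\zeta)>b\quad\text{if } j>c(\zeta).
\end{equation}
A branch that meets $[a,b]$ must then take the value $a$ or $b$, so there are finitely many such branches.

Let $\Pi_j(\zeta)$ be the rank-one eigenprojections, and let $\Phi\in\{\varphi',\Psi\}$. By \eqref{eq:window} and (A3), the finite sum $\Phi(\hat H(\zeta))=\sum_j\Phi(\mu_j(\zeta))\Pi_j(\zeta)$ is a smooth, compactly supported function of $\zeta$ with values in the Hilbert--Schmidt operators on $L^2(\R;\C^2)$. So $\Phi(H)$ is convolution in $y$ with the operator-valued kernel
\[
 k_\Phi(y)=\frac1{2\pi}\int_\R e^{iy\zeta}\,\Phi(\hat H(\zeta))\,d\zeta ,
\]
whose Hilbert--Schmidt norm decays faster than any power of $\aver y:=\sqrt{1+y^2}$. As $P'$ has compact support, the two kernels
\[
 P'(y)\,\sigma_2\,k_{\varphi'}(y-y')\,\aver{y'}\qquad\text{and}\qquad \aver y^{-1}k_\Psi(y-y')
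\]
define Hilbert--Schmidt operators on $L^2(\R^2;\C^2)$. Their product is $P'\sigma_2\varphi'(H)\Psi(H)=i[H,P]\varphi'(H)$, which is therefore trace-class. Using $\int P'=1$ and Parseval's identity, we obtain
\[
 \sigma_I=\iint P'(y)\Tr\big(\sigma_2k_{\varphi'}(y-y')k_\Psi(y'-y)\big)\,dy'\,dy
 =\frac1{2\pi}\int_\R\Tr\big(\sigma_2\varphi'(\hat H(\zeta))\big)\,d\zeta .
\]
By (A3), $\Tr(\sigma_2\Pi_j)=\mu_j'$. Together with \eqref{eq:window}, this gives
\[
 2\pi\sigma_I=\sum_j\int_\R(\varphi\circ\mu_j)'\,d\zeta
 =\sum_j\big(\mathbf 1_{\{j>c(1)\}}-\mathbf 1_{\{j>c(-1)\}}\big)=c(-1)-c(1)=\SF(H;\alpha).\qedhere
\]
\end{proof}

\appendix
\section{Standard facts from spectral theory}\label{sec:app}
Besides basic functional analysis and the existence, uniqueness and continuous dependence of solutions of ordinary differential equations, we used the following facts.

\begin{enumerate}
\item[(A1)] A Dirac operator on $\R^d$ with a smooth Hermitian matrix potential is essentially self-adjoint on $C_c^\infty$ \cite{Chernoff}; see also \cite[Chapter 4]{Thaller}. All Dirac operators above are these closures. In particular, the domain of $\hat H(\zeta)$ is $\{\psi\in L^2:\hat H(\zeta)\psi\in L^2\}$, so every nonzero square integrable solution of \eqref{eq:system} gives an eigenfunction.

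\item[(A2)] For a constant $B\ne0$, the harmonic oscillator $D_x^2+(\zeta-Bx)^2$ on $L^2(\R)$ is essentially self-adjoint on $C_c^\infty$. It has an orthonormal basis of eigenfunctions, with simple eigenvalues $(2k+1)|B|$, $k\ge0$.

\item[(A3)] Let $T$ be self-adjoint, let $W$ be bounded and self-adjoint, and let $\mu_*$ be a simple isolated eigenvalue of $T+\zeta_*W$. For real $\zeta$ near $\zeta_*$, the spectrum of $T+\zeta W$ near $\mu_*$ is a single simple eigenvalue $\mu(\zeta)$. It is analytic in $\zeta$ and has an analytic normalized eigenvector $\psi(\zeta)$ \cite[Theorem XII.8]{RS4}. Differentiating the eigenvalue equation gives $\mu'=(\psi,W\psi)$. We apply this to $\hat H(\zeta)=\hat H(0)+\zeta\sigma_2$.
\end{enumerate}

\end{document}
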